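\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Hd}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dv}{div}
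\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The two-phase Reynolds transport theorem for all times]{Attainable sets as material volumes: the two-phase Reynolds transport theorem for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In sharp-interface two-phase flows with phase change and slip, trajectories need not be unique, and co-moving volumes are defined as attainable sets of a differential inclusion. Bothe and K\"ohne proved a Reynolds transport theorem for such volumes at the initial time, for three-dimensional $C^2$ domains transversal to the interface. We prove the theorem for all times, in every dimension $n$, and for every bounded Borel initial set. The interface need only be Lipschitz off a negligible singular set, and the bulk velocities need only be locally bounded and of class $L^1_tW^{1,p}_x$ with $p>n$. The identity contains an explicit remainder, which vanishes under the interfacial mass balance. Consequently, attainable sets conserve mass and almost every trajectory is unique. At the initial time we also obtain the boundary-integral form for sets of finite perimeter, without transversality. Two examples show that these results are sharp for $n\ge2$: the boundary-integral form can fail at every other time, even for affine bulk velocities, and the transport theorem fails for $p=n$.
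\end{abstract}
\maketitle

\section{Introduction}

The solutions of the kinematic differential equation $\dot x=v(t,x)$ carry a set $G_0\subset\R^n$, given at time $t_0$, into co-moving volumes $G(t)$. The Reynolds transport theorem (RTT) expresses the rate of change of $\int_{G(t)}\phi\,dx$ either by a flux through $\partial G(t)$ or by the volume integral of $\partial_t\phi+\dv(\phi v)$. For smooth data, both forms hold at all times.

In a two-phase flow, $v$ jumps across a moving interface $\Sigma(t)$. Bothe \cite{Bo} proved that trajectories remain unique if mass is balanced at the interface and there is no slip. Bothe and K\"ohne \cite{BK} showed that uniqueness can be lost when phase change and slip occur together. They therefore defined $G(t)$ as the attainable set of the Krasovskii regularization of $v$. Their main result \cite[Theorem~6.1]{BK} is the identity
\begin{equation}\label{eq:BK}
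\frac{d}{dt}\Big|_{t=t_0}\int_{G(t)}\phi\,dx
=\int_{G_0}\partial_t\phi\,dx+\int_{\partial G_0\setminus\Sigma_0}\phi\,v\cdot\nn\,dS
-\int_{G_0\cap\Sigma_0}\jump{\phi}V_\Sigma\,dS ,
\end{equation}
where $\Sigma_0=\Sigma(t_0)$ and $V_\Sigma$ is the speed of normal displacement. They assume that $n=3$, that the interface is of class $\mathcal C^{1,2}$, that the bulk velocities are continuous and Lipschitz in $x$, and that $G_0$ is a connected $C^2$ domain transversal to $\Sigma_0$. This suffices to derive local balance equations. The argument cannot be restarted at a later time, however, because $G(t)$ can leave this class of sets immediately. In particular, \eqref{eq:BK} does not show that the mass contained in $G(t)$ is constant.

Several other results are related. Lorenz \cite{Lo} proved an RTT for differential inclusions under different hypotheses. Novaes and Var\~ao \cite{NV} studied the preservation of volume by piecewise smooth Filippov systems. The theory of DiPerna--Lions \cite{DL}, Ambrosio \cite{Am} and Bianchini--Bonicatto \cite{BB} selects a unique regular flow for Sobolev and $BV$ fields. Within the Sobolev theory, Soga \cite{So} proved a single-phase RTT for all times, in which a null set is removed from $G_0$ before it is transported. An attainable set, in contrast, collects all solutions, and null sets cannot be discarded in advance. For a single phase with bounded divergence, almost every trajectory is unique if $v\in L^1_tW^{1,p}_x$ with $p>n$, by Caravenna and Crippa \cite{CC}. This fails for $p<n$ \cite{BCD,Ku}.

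The present paper establishes the RTT for two-phase attainable sets over the whole time interval. Let $w^\pm=v^\pm\cdot\nn_\Sigma-V_\Sigma$ denote the relative normal velocities. Theorem~\ref{thm:main} implies that $t\mapsto\int_{G(t)}\phi\,dx$ is locally absolutely continuous and that
\begin{equation}\label{eq:RTT}
\frac{d}{dt}\int_{G(t)}\phi\,dx=\int_{G(t)}\big(\partial_t\phi+\dv(\phi v)\big)\,dx
+\int_{G(t)\cap\Sigma(t)}\jump{\phi w}\,dS\quad\text{for a.e. }t
\end{equation}
whenever $w^+$ and $w^-$ have the same sign, as they do under the interfacial mass balance. Without a sign condition there is one further term, which we determine exactly. The theorem holds in every dimension and for every bounded Borel set $G_0$. It covers Lipschitz interfaces with contact lines and changes of topology, and Sobolev velocities with unbounded divergence. It yields conservation of mass, and it shows that the non-uniqueness found in \cite{BK} is confined to a null set of initial values (Corollary~\ref{cor:mass}). Theorem~\ref{thm:bdry} extends \eqref{eq:BK} to sets of finite perimeter in any dimension and contains \cite[Theorem~6.1]{BK} as a special case.

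Our proof makes no attempt to describe $\partial G(t)$. In each phase we decompose the space-time field $\phi\,(1,v)$ into curves by Smirnov's theorem \cite{Sm}, a tool used for transport equations in \cite{BB}. We then show that almost every curve either belongs to the co-moving set or stays outside it. Two facts are needed. First, no other solution merges with such a curve inside the phase; this follows from the one-point Lipschitz estimate used in \cite{CC,BCD}. Second, the curve does not graze the interface. For smooth data, statements of this kind go back to Bardos \cite{Ba} and rest on Sard's lemma. We use instead a boundary-layer average of the flux, as in the normal Lebesgue traces of \cite{CDIN}.

Section~\ref{sec:frame} fixes the setting, and Section~\ref{sec:one} proves the transport identity for one phase. Section~\ref{sec:kin} discusses the kinematics at the interface. The two-phase RTT and its consequences follow in Section~\ref{sec:main}, and the boundary-integral form in Section~\ref{sec:bdry}. Appendix~\ref{app:per} shows that the latter does not extend to $t\ne t_0$, and Appendix~\ref{app:crit} shows that $p>n$ cannot be relaxed to $p=n$.

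\section{Sharp-Interface Framework and Co-Moving Sets}\label{sec:frame}

Let $n\ge1$, let $J$ be an open interval, and let $\Omega\subset\R^n$ be open with (possibly empty) $C^1$ boundary and outer normal $\nn_\Omega$. Put $Z=J\times\overline\Omega$. We write $\one_E$ for indicator functions and $f_+,f_-$ for positive and negative parts. Upper indices $\pm$ refer to the phases.

\begin{assum}[Kinematic setting]\label{ass}
The set $Z$ is the disjoint union of two relatively open sets $Q^\pm$ and a set $\M$, with time sections $\Omega^\pm(t)$ and $\Sigma(t)$, and the following conditions hold.
\begin{enumerate}
\item[(i)] $\M$ has finite $\Hd^n$-measure in compact subsets of $Z$. There is a relatively closed set $\cN\subset\M$ with $\Hd^n(\cN)=0$, containing $\M\cap(J\times\partial\Omega)$, such that each point of $\M\setminus\cN$ has a neighborhood in which, after a spatial rotation,
\[
Q^\pm=\{\pm d>0\},\qquad d(t,x)=x_n-h(t,x'),\qquad h\text{ Lipschitz}.
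\]
We call such a neighborhood a \emph{chart}.
\item[(ii)] The fields $v^\pm:Z\to\R^n$ are Borel, locally bounded and continuous in $x$, and $v^\pm\in L^1_{\rm loc}(J;W^{1,p}_{\rm loc}(\Omega))$ for some $p>n$.
\item[(iii)] $v^\pm\cdot\nn_\Omega=0$ on $Q^\pm\cap(J\times\partial\Omega)$, and $|v^\pm|\le c(1+|x|)$ on $Q^\pm\cup\M$.
\end{enumerate}
\end{assum}

We set $v=v^\pm$ in $Q^\pm$. The normal $\nn_\Sigma$ points into $\Omega^+(t)$, and $\jump{f}=f^+-f^-$. In a chart we have, almost everywhere, $\nn_\Sigma=\nabla d/|\nabla d|$, $V_\Sigma=-\partial_td/|\nabla d|$ and $dS=d\Hd^{n-1}=|\nabla d|\,dx'$. Thus $w^\pm=v^\pm\cdot\nn_\Sigma-V_\Sigma$ satisfies
\begin{equation}\label{eq:w}
w^\pm\,dS\,dt=(\partial_td+v^\pm\cdot\nabla d)\,dx'\,dt,\qquad
|w^\pm|\,dS\,dt\le(1+|v^\pm|)\,d\Hd^n .
\end{equation}
The set $\cN$ is ignored in surface integrals. Every $\Sigma(t)$ is a Lebesgue null set. Time reversal, with the velocities $-v^\pm(-t,x)$, preserves Assumption~\ref{ass} and changes the signs of $V_\Sigma$ and $w^\pm$.

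\begin{remark}\label{rem:BK}
The setting of \cite[Assumption~5.1]{BK}, with the linear growth bound imposed there, is the special case in which $\cN=\emptyset$, $h\in C^1$, and $v^\pm$ are continuous and locally Lipschitz in $x$. In \cite{BK} the field $v^+$ is given only on $\overline{Q^+}$. It is extended by $v^+(t,x',\max\{x_n,h\})$ in charts and by zero away from $\overline{Q^+}$, using a partition of unity. The same applies to $v^-$.
\end{remark}

As in \cite{BK}, let $\hat v=\{v^\pm\}$ on $Q^\pm$ and $\hat v=\operatorname{conv}\{v^+,v^-\}$ on $\M$. A \emph{solution} is an absolutely continuous curve $y$ in $\overline\Omega$ with $\dot y\in\hat v(t,y)$ almost everywhere.

\begin{definition}[Co-moving sets]
For $s,t\in J$, let $\hat\Phi_s^t(E)$ be the set of values $y(t)$ of all solutions between the times $s$ and $t$ with $y(s)\in E$. Given $t_0\in J$ and a bounded Borel set $G_0\subset\overline\Omega$, put
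\[
G(t)=\hat\Phi_{t_0}^t(G_0),\qquad G^\pm(t)=G(t)\cap\Omega^\pm(t),\qquad
\G=\{(t,x):t\ge t_0,\ x\in G(t)\}.
\]
Let $\G^\pm\subset\G$ consist of the points \emph{reached from the phase} $Q^\pm$. These are the points $(t,y(t))$, $t>t_0$, where $y$ is a solution with $y(t_0)\in G_0$ whose graph lies in $Q^\pm$ over some interval $(t-\delta,t)$.
\end{definition}

In the setting of \cite{BK} all solutions extend to $J$, so this is the same notion of co-moving set. By (iii), $G(t)$ is bounded, locally uniformly in $t$. Since $Q^\pm$ is open, $\G^\pm$ and $\G$ agree in $Q^\pm\cap\{t>t_0\}$.

\begin{lemma}[Measurability]
The sets $\G$, $\G^\pm$ and their time sections are analytic. Hence they are measurable for every $\sigma$-finite Borel measure.
\end{lemma}

\begin{proof}
Fix $\tau>t_0$. In $[t_0,\tau]\times C([t_0,\tau];\overline\Omega)$, consider the pairs $(t,y)$ for which $y$ is Lipschitz, $y(t_0)\in G_0$ and $\int_{t_0}^t\dist(\dot y,\hat v(s,y))\,ds=0$. They form a Borel set, because $\dot y(s)$ is a Borel function of $(s,y)$. The additional condition in the definition of $\G^\pm$ is Borel, because $Q^\pm$ is open. Now take images under $(t,y)\mapsto(t,y(t))$ and use \cite[Theorem~21.10]{Ke}.
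\end{proof}

\begin{definition}[Admissible densities]
A pair $\phi^\pm\in C(Z)$, written $\phi=\phi^\pm$ in $Q^\pm$, is \emph{admissible} if the distribution
\[
\D\phi:=\partial_t\phi+\dv(\phi v)\quad\text{in the interior of }Q^+\cup Q^-
\]
is a function that is integrable on the intersection of this set with any compact subset of $Z$.
\end{definition}

Lipschitz functions with compact support in $J\times\Omega$ are admissible, and so are phasewise continuous weak solutions of the continuity equation. If $\phi$ is admissible and $\zeta$ is locally Lipschitz, then $\zeta\phi$ is admissible and
\begin{equation}\label{eq:prod}
\D(\zeta\phi)=\zeta\,\D\phi+\phi\,(\partial_t\zeta+v\cdot\nabla\zeta).
\end{equation}

\section{The Transport Identity for a Single Phase}\label{sec:one}

The phase $Q^\pm$ flows towards the interface where $\pm w^\pm<0$. On $\M\cap\{t>t_0\}$ we define
\[
\theta^\pm=\one_{\G^\pm}\quad\text{where }\pm w^\pm<0,\qquad \theta^\pm=\one_{\G}\quad\text{elsewhere}.
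\]

\begin{proposition}[Phasewise RTT]\label{prop:one}
Under Assumption~\ref{ass}, for every admissible $\phi$ and all $t_0\le\sigma<\tau$ in $J$,
\begin{equation}\label{eq:one}
\Big[\int_{G^\pm(t)}\phi\,dx\Big]_{t=\sigma}^{t=\tau}
=\int_\sigma^\tau\!\!\int_{G^\pm(t)}\D\phi\,dx\,dt
\pm\int_\sigma^\tau\!\!\int_{\Sigma(t)}\theta^\pm\phi^\pm w^\pm\,dS\,dt .
\end{equation}
\end{proposition}

The proof uses Smirnov's decomposition theorem \cite[Theorem~C]{Sm}; see also \cite{PS}. It states that a finite vector measure $T$ in Euclidean space whose divergence is a finite measure can be written as $T=T_0+\int[\gamma]\,d\eta(\gamma)$, where $\dv T_0=0$ and
\[
|T|=|T_0|+\int|[\gamma]|\,d\eta,\qquad
|\dv T|=\int(\delta_{{\rm start}(\gamma)}+\delta_{{\rm end}(\gamma)})\,d\eta .
\]
Here $\eta$ is a measure on simple oriented arcs of finite length, and $[\gamma]$ is the unit tangent of $\gamma$ times its length measure. We need the following special case.

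\begin{lemma}[Decomposition into trajectories]\label{lem:Sm}
Let $\varphi\ge0$ and $u$ be bounded Borel functions on $\R^{1+n}$ with values in $\R$ and $\R^n$. Suppose that $T=\varphi\,(1,u)$ has compact support and that $\dv_{t,x}T$ is a finite measure. Then there is a finite measure $\eta$ on Lipschitz curves $\gamma:[a_\gamma,b_\gamma]\to\R^n$, $a_\gamma<b_\gamma$, with the following properties.
\begin{enumerate}
\item[(a)] $\eta$-a.e.\ $\gamma$ solves $\dot\gamma=u(t,\gamma)$ and has its graph in $\supp T$.
\item[(b)] $\int\int_{a_\gamma}^{b_\gamma}F(t,\gamma(t))\,dt\,d\eta=\int F\varphi\,d(t,x)$ for all Borel $F\ge0$.
\item[(c)] The images of $\eta$ under $\gamma\mapsto(a_\gamma,\gamma(a_\gamma))$ and $\gamma\mapsto(b_\gamma,\gamma(b_\gamma))$ are $(\dv_{t,x}T)_+$ and $(\dv_{t,x}T)_-$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the total variations add up, $T_0=\lambda T$ with $0\le\lambda\le1$, and almost every arc has tangent $(1,u)/|(1,u)|$ at almost all of its points. This gives (a). Testing $\dv T_0=0$ with the function $t$ gives $\int\lambda\varphi=0$, so $T_0=0$. The time component of the decomposition is (b). Finally, $\dv[\gamma]=\delta_{{\rm start}(\gamma)}-\delta_{{\rm end}(\gamma)}$, so (c) follows from the formula for $|\dv T|$.
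\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By symmetry it suffices to treat $Q^+$. We write $\phi$ for $\phi^+$.

\step{Step 1: localization.}
Since $G(t)$ is bounded for $t\in[\sigma,\tau]$, we may assume that $\phi$ has compact support in $Z$. Suppose that $\zeta_j$ are Lipschitz functions with values in $[0,1]$ such that $\zeta_j\to1$ off $\cN\cup(J\times\partial\Omega)$ and $\phi(\partial_t\zeta_j+v^+\cdot\nabla\zeta_j)\to0$ in $L^1(Q^+)$. By \eqref{eq:w}, \eqref{eq:prod} and dominated convergence, \eqref{eq:one} for all $\zeta_j\phi$ implies \eqref{eq:one} for $\phi$. We use this twice.

First, cover the compact set $\cN\cap\supp\phi$ by finitely many space-time balls, centered on it, with radii satisfying $\sum r_i^n<1/j$. Let $\zeta_j$ be the minimum of the standard cut-offs which vanish on these balls and equal one outside the doubled balls. Then $\|\nabla_{t,x}\zeta_j\|_{L^1}\le C/j$. So we may assume $\cN\cap\supp\phi=\emptyset$.

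Second, let $\delta=\dist(\cdot,\partial\Omega)$ and $\zeta_j=\min\{1,(j\delta-1)_+\}$. For a.e.\ $x$ we have $\nabla\delta(x)=-\nn_\Omega(y)$, where $y$ is a nearest boundary point. By (iii) and the continuity of $v^+(t,\cdot)$, for each $t$ the essential supremum of $|\phi\,v^+\cdot\nabla\delta|$ over $\Omega^+(t)\cap\{\delta<2/j\}$ tends to zero. Bounded parts of the layer $\{\delta<2/j\}$ have volume $O(1/j)$. Dominated convergence in $t$ gives the required $L^1$ convergence.

By a partition of unity, we may now assume that $\phi$ has compact support in a cylinder $U=I\times B$, where $B\Subset\Omega$ is an open ball and $U$ is either a chart or a subset of $Q^+$. In the second case, all interface terms below and Step~3 are void. We may also assume $\phi\ge0$, by writing $\phi=(\phi+\psi)-\psi$ with $\psi\in C_c^\infty(U)$, $\psi\ge|\phi|$.

\step{Step 2: decomposition of the flux.}
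Let $D=Q^+\cap\{\sigma<t<\tau\}$ and $T=\one_D\,\phi\,(1,v^+)$. Put $\zeta_\eps=\min\{1,(d/\eps-1)_+\}$, so that
\[
\partial_t\zeta_\eps+v^+\cdot\nabla\zeta_\eps=\eps^{-1}\one_{\{\eps<d<2\eps\}}(\partial_td+v^+\cdot\nabla d).
\]
The derivatives of $d$ do not depend on $x_n$, and $\phi$ and $v^+$ are continuous in $x_n$. Integrating first in $x_n$ and using \eqref{eq:w}, we find that $\phi(\partial_t\zeta_\eps+v^+\cdot\nabla\zeta_\eps)$ converges weakly to the measure $\phi w^+dS\,dt$ on $\M$ as $\eps\to0$, and that
\begin{equation}\label{eq:layer}
\int_D\phi\,|\partial_t\zeta_\eps+v^+\cdot\nabla\zeta_\eps|\,d(t,x)\to\int_\sigma^\tau\!\!\int_{\Sigma(t)}\phi\,|w^+|\,dS\,dt .
\end{equation}
Let $\eps\to0$ in \eqref{eq:prod} and then cut off in time, noting that $t\mapsto\phi\one_{\Omega^+(t)}$ is continuous in $L^1$. This gives
\begin{equation}\label{eq:divT}
\begin{split}
\dv_{t,x}T={}&\one_D\,\D\phi\,dx\,dt+\one_{\M\cap\{\sigma<t<\tau\}}\,\phi w^+\,dS\,dt\\
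&+\phi\,dx\big|_{\{\sigma\}\times\Omega^+(\sigma)}-\phi\,dx\big|_{\{\tau\}\times\Omega^+(\tau)} .
\end{split}
\end{equation}
The four measures on the right are mutually singular. Let $\eta$ be given by Lemma~\ref{lem:Sm}. By (b), almost every curve lies in $Q^+$ at almost every time.

\step{Step 3: almost no curve touches the interface between its endpoints.}
Let $e(\gamma)\in\{0,1,2\}$ be the number of endpoints of $\gamma$ on $\M$. Let $k(\gamma)=1$ if $(t,\gamma(t))\in\M$ for some $t\in(a_\gamma,b_\gamma)$, and $k(\gamma)=0$ otherwise. By (c) and \eqref{eq:divT}, the right-hand side of \eqref{eq:layer} equals $\int e\,d\eta$.

Fix a sequence $\eps\to0$, and let $V_\eps(\gamma)$ be the total variation of $t\mapsto\zeta_\eps(t,\gamma(t))$. By (b), almost every curve spends zero time in the null set where some $\zeta_\eps$ is not differentiable. Hence the chain rule, (a) and (b) show that the left-hand side of \eqref{eq:layer} equals $\int V_\eps\,d\eta$.

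Now $\zeta_\eps=0$ on $\M$, while $\zeta_\eps=1$ at any given point of $Q^+$ once $\eps$ is small. Since the curve lies in $Q^+$ at a dense set of times, we obtain $\liminf V_\eps\ge e+2k$. Fatou's lemma gives
\[
\int(e+2k)\,d\eta\le\lim_{\eps\to0}\int V_\eps\,d\eta=\int e\,d\eta<\infty .
\]
Therefore $k=0$ for $\eta$-a.e.\ curve.

\step{Step 4: no solution merges with a typical curve.}
For $(t,x)\in U$ put
\[
g(t,x)=\sup_{y\in B\setminus\{x\}}\frac{|v^+(t,x)-v^+(t,y)|}{|x-y|}.
\]
This is a Borel function, since the supremum can be taken over a countable set. Let $n<q<p$, and let $u\in W^{1,p}(\R^n)$ be a Sobolev extension of $v^+(t,\cdot)|_B$. Morrey's inequality on balls centered at $x$ bounds $g(t,x)^q$ by a constant times the maximal function of $|\nabla u|^q$ at $x$. The maximal theorem gives $\|g(t)\|_{L^p(B)}\le C\|v^+(t)\|_{W^{1,p}(B)}$. Thus $g\in L^1(U)$, after shrinking $I$ if necessary, and (b) shows that
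\[
\int_{a_\gamma}^{b_\gamma}g(t,\gamma(t))\,dt<\infty\quad\text{for $\eta$-a.e.\ }\gamma .
\]
Fix such a curve $\gamma:[a,b]\to B$ with $k(\gamma)=0$.

\smallskip
\emph{Claim.} $(a,\gamma(a))\in\G$ if and only if $(b,\gamma(b))\in\G^+$.
\smallskip

The curve $\gamma$ is a solution and lies in $Q^+$ over $(a,b)$. So the forward implication follows by concatenation. Conversely, let $y$ be a solution with $y(t_0)\in G_0$ and $y(b)=\gamma(b)$ which lies in $Q^+$ just before time $b$. Let $s\in[a,b]$ be minimal with $y=\gamma$ on $[s,b]$, and suppose that $s>a$. Then $y$ lies in $Q^+\cap U$ just before time $s$. This holds by assumption if $s=b$, and because $(s,\gamma(s))\in Q^+$ if $s<b$. On such an interval,
\[
|\dot y-\dot\gamma|=|v^+(t,y)-v^+(t,\gamma)|\le g(t,\gamma)\,|y-\gamma| .
\]
Gronwall's lemma gives $y=\gamma$ there, contradicting the minimality of $s$. Hence $\gamma(a)=y(a)\in G(a)$, and the claim follows.

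\step{Step 5: counting the endpoints.}
By the claim and (c), $(\dv_{t,x}T)_+(\G)=(\dv_{t,x}T)_-(\G^+)$. In view of \eqref{eq:divT}, and with space-time integrals taken over $\sigma<t<\tau$, this reads
\begin{multline*}
\int_{G^+(\sigma)}\phi\,dx+\int_{\G\cap D}(\D\phi)_+\,dx\,dt+\int_{\G\cap\M}\phi\,(w^+)_+\,dS\,dt\\
=\int_{G^+(\tau)}\phi\,dx+\int_{\G\cap D}(\D\phi)_-\,dx\,dt+\int_{\G^+\cap\M}\phi\,(w^+)_-\,dS\,dt .
\end{multline*}
This is \eqref{eq:one}.
\end{proof}

\begin{remark}\label{rem:GG}
The measure \eqref{eq:divT} has total mass zero. Thus, for compactly supported $\phi$, \eqref{eq:one} also holds with $\Omega^\pm(t)$ in place of $G^\pm(t)$ and $1$ in place of $\theta^\pm$.
\end{remark}

\section{Kinematics at the Interface}\label{sec:kin}

The next lemma couples the two phases. It requires no continuity of the velocities in time and no continuity of the normal.

\begin{lemma}[Transversal crossing]\label{lem:cross}
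For $\Hd^n$-a.e.\ $z\in\M$ the following holds. If $w^+(z),w^-(z)<0$, then every solution arriving at $z$ lies in $Q^+$ just before. If $w^+(z),w^-(z)>0$, then every such solution lies in $Q^-$ just before.
\end{lemma}

\begin{proof}
We work in a chart $I\times B$. The maps $t\mapsto v^\pm(t,\cdot)$ are bounded and measurable with values in the separable space $C(\overline B;\R^n)$. Almost every $z=(t_1,x_1)\in\M$ is a point of differentiability of $d$ for which $t_1$ is a Lebesgue point of both maps. Put $\beta^\pm=\partial_td(z)+v^\pm(z)\cdot\nabla d(z)$, a positive multiple of $w^\pm(z)$.

Let $y$ be a solution with $y(t_1)=x_1$. The distance from $\dot y(s)$ to $\operatorname{conv}\{v^+(z),v^-(z)\}$ is at most $\max_\pm|v^\pm(s,y(s))-v^\pm(z)|$. The mean of this quantity over $(t,t_1)$ tends to zero as $t\uparrow t_1$. If $\beta^\pm<0$, it follows that
\begin{align*}
d(t,y(t))&=-\int_t^{t_1}\big(\partial_td(z)+\dot y(s)\cdot\nabla d(z)\big)\,ds+o(t_1-t)\\
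&\ge\big(\min_\pm|\beta^\pm|-o(1)\big)(t_1-t)>0 .
\end{align*}
The other case is symmetric.
\end{proof}

When the signs of $w^\pm$ differ, a point of $\G\cap\M$ need not be reached from a phase that flows towards it. We therefore introduce the sets
\[
R^\pm=\{z\in(\G\setminus\G^\pm)\cap\M:\ \pm w^\pm(z)<0\},
\]
with time sections $R^\pm(t)$, and the \emph{absorbing part} of the interface,
\[
\mathcal A=\{z\in\M:\ w^+(z)\le0\le w^-(z),\ w^+(z)\ne w^-(z)\}.
\]
By Lemma~\ref{lem:cross}, $R^\pm\subset\mathcal A$ up to $\Hd^n$-null sets.

\begin{example}\label{ex}
Let $\Omega=\R$, $\Sigma\equiv\{0\}$, $\Omega^\pm=\{\pm x>0\}$ and $t_0=0$.

\smallskip
Case a): $v^\pm=\pm1$ and $G_0=\{0\}$. Then $G(t)=[-t,t]$ for $t>0$. A null set acquires volume, at the rate $\jump{w}=2$ given by \eqref{eq:RTT}.

Case b): $v^\pm=\mp1$ and $G_0=[1,2]$. For $1<t<2$ we have $G(t)=[0,2-t]$. The volume changes at the rate $-1$, whereas $\jump{w}=-2$. Thus \eqref{eq:RTT} can fail for $t>t_0$ under the hypotheses of \cite[Theorem~6.1]{BK} on the velocity. Here $R^-(t)=\{0\}$.

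Case c): $v^-=1$, $v^+=2$ and $G_0=[-1,0]$. For small $t>0$ we have $G(t)=[t-1,2t]$, and for $t<0$ we have $G(t)=[t-1,t]$. The one-sided derivatives of the volume at $t=0$ differ. So ``a.e.\ $t$'' cannot be omitted from \eqref{eq:RTT}.

Case d): $v^+=1$, $v^-=\kappa t$ with $\kappa=\pm1$, and $G_0=[0,1]$. For $t>0$ we have $G(t)=[t,1+t]$ if $\kappa=1$, and $G(t)=[-t^2/2,1+t]$ if $\kappa=-1$. The right derivatives of the volume at $t=0$ are $0$ and $1$, although the data agree at that time.
\end{example}

\section{Two-Phase Transport Theorem for All Times}\label{sec:main}

\begin{theorem}[Two-phase transport theorem]\label{thm:main}
Let Assumption~\ref{ass} hold, let $G_0\subset\overline\Omega$ be a bounded Borel set, and let $\phi$ be admissible. Then, for all $t_0\le\sigma<\tau$ in $J$,
\begin{equation}\label{eq:main}
\begin{split}
\Big[\int_{G(t)}\phi\,dx\Big]_{t=\sigma}^{t=\tau}
={}&\int_\sigma^\tau\Big(\int_{G(t)}\D\phi\,dx+\int_{G(t)\cap\Sigma(t)}\jump{\phi w}\,dS\Big)dt\\
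&+\sum_\pm\int_\sigma^\tau\!\!\int_{R^\pm(t)}\phi^\pm|w^\pm|\,dS\,dt .
\end{split}
\end{equation}
The last term vanishes if $\Hd^n(\mathcal A)=0$. If $\sgn w^+=\sgn w^-$ a.e.\ on $\M$, then \eqref{eq:main} holds without this term for all $\sigma<\tau$ in $J$. In that case $t\mapsto\int_{G(t)}\phi\,dx$ is locally absolutely continuous on $J$ and satisfies \eqref{eq:RTT}.
\end{theorem}

\begin{proof}
By the definitions of $\theta^\pm$ and $R^\pm$,
\[
\pm\theta^\pm w^\pm=\pm\one_\G\,w^\pm+\one_{R^\pm}|w^\pm| .
\]
Adding the two identities \eqref{eq:one} gives \eqref{eq:main}. The second assertion follows from Lemma~\ref{lem:cross}. The condition $\sgn w^+=\sgn w^-$ implies $\Hd^n(\mathcal A)=0$ and is invariant under time reversal, which covers the times before $t_0$.
\end{proof}

The sign condition holds in every flow that satisfies the interfacial mass balance. In that case attainable sets behave like material volumes.

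\begin{corollary}[Uniqueness almost everywhere and conservation of mass]\label{cor:mass}
Let Assumption~\ref{ass} hold. Let $\rho$ be admissible, with $\rho^\pm>0$ on $Q^\pm\cup\M$ and $\D\rho$ locally bounded in $Z$, and suppose that $\dot m:=\rho^+w^+=\rho^-w^-$ a.e.\ on $\M$. Then the following hold for all $s,t\in J$.
\begin{enumerate}
\item[(a)] A bounded Borel set $E\subset\overline\Omega$ is a null set if and only if $\hat\Phi_s^t(E)$ is a null set.
\item[(b)] For a.e.\ $x\in\Omega$ there is exactly one solution $y$ between the times $s$ and $t$ with $y(s)=x$.
\item[(c)] If $\D\rho=0$, then for every bounded Borel set $G_0$ and all locally Lipschitz $\psi^\pm$,
\[
\Big[\int_{G(r)}\rho\psi\,dx\Big]_{r=s}^{r=t}
=\int_s^t\Big(\int_{G(r)}\rho\,(\partial_t\psi+v\cdot\nabla\psi)\,dx+\int_{G(r)\cap\Sigma(r)}\dot m\,\jump{\psi}\,dS\Big)dr .
\]
In particular, $\int_{G(t)}\rho(t,x)\,dx=\int_{G_0}\rho(t_0,x)\,dx$ for every $t\in J$.
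\end{enumerate}
\end{corollary}

\begin{proof}
Part (c) is Theorem~\ref{thm:main} for $\phi=\rho\psi$, combined with \eqref{eq:prod}.

Let $E,F$ be bounded Borel sets, let $r\in J$, and write $E(t)=\hat\Phi_r^t(E)$ and $F(t)=\hat\Phi_r^t(F)$. The co-moving set of $E\cup F$ is $E(t)\cup F(t)$. Apply Theorem~\ref{thm:main} with $\phi=\rho$ to $E$, $F$ and $E\cup F$. By inclusion--exclusion, $m(t)=\int_{E(t)\cap F(t)}\rho\,dx$ is locally absolutely continuous, and
\[
|m'(t)|=\Big|\int_{E(t)\cap F(t)}\D\rho\,dx\Big|\le C\,m(t)
\]
on compact time intervals. By Gronwall's lemma, $m$ vanishes either everywhere or nowhere. The choice $E=F$ gives (a).

If two solutions between $s$ and $t$ have the same value $x$ at time $s$ but are not equal, they differ at a rational time $r$. Then $x\in\hat\Phi_r^s(E)\cap\hat\Phi_r^s(F)$, where $E$ and $F$ are the intersections of $\overline\Omega$ with two disjoint rational balls. Each of these countably many sets is null, because $m(r)=0$. This proves uniqueness in (b).

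The initial values for which a solution exists form the measurable set $\hat\Phi_t^s(\overline\Omega)$. Every bounded Borel subset $E$ of its complement satisfies $\hat\Phi_s^t(E)=\emptyset$, and so is null by (a). This proves existence.
\end{proof}

Part (b) shows what remains of the uniqueness theorem of \cite{Bo} when slip is allowed. By the example in \cite[Section~4]{BK}, the exceptional null set need not be empty.

\section{Boundary-Integral Form at the Initial Time}\label{sec:bdry}

A formula at a prescribed instant requires some continuity in time. In this section we assume, in addition to Assumption~\ref{ass}, that
\begin{equation}\label{eq:B}
\cN\subset J\times\partial\Omega,\qquad h\in C^1,\qquad v^\pm\in C(J\times\Omega),\qquad \dv v^\pm\in L^\infty_{\rm loc}(J\times\Omega).
\end{equation}
By Remark~\ref{rem:BK}, this is satisfied in the setting of \cite{BK}. The map $\hat v$ is now upper semicontinuous with compact convex values. Hence local solutions through interior points exist in both time directions \cite[\S7, Theorem~1]{Fi}.

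Let $G_0\Subset\Omega$ be a Borel set of finite perimeter, with reduced boundary $\partial^*G_0$ and outer normal $\nn$. Write $\Omega_0^\pm=\Omega^\pm(t_0)$ and $G_0^\pm=G_0\cap\Omega_0^\pm$. The function $\chi_0=\one_{G_0}$ has one-sided traces $\chi_0^\pm\in\{0,1\}$ at $\Hd^{n-1}$-a.e.\ $x_0\in\Sigma_0$. They satisfy
\begin{equation}\label{eq:trace}
\int_{B_r(x_0)\cap\Omega_0^\pm}|\chi_0-\chi_0^\pm(x_0)|\,dx=o(r^n),
\end{equation}
and for continuous $F\in W^{1,1}_{\rm loc}(\Omega;\R^n)$ we have
\begin{equation}\label{eq:GG}
\int_{G_0^\pm}\dv F\,dx=\int_{\partial^*G_0\cap\Omega_0^\pm}F\cdot\nn\,dS\mp\int_{\Sigma_0}\chi_0^\pm F\cdot\nn_\Sigma\,dS ;
\end{equation}
see \cite[Theorems~3.77 and 3.84]{AFP}. Let $(\phi w)^{\rm down}$ be $\phi^+w^+$ where $w^+>0$, and $\phi^-w^-$ elsewhere. Let $(\phi w)^{\rm up}$ be the other one of these two values.

\begin{theorem}[Boundary form for sets of finite perimeter]\label{thm:bdry}
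In this setting, suppose that
\begin{equation}\label{eq:sign}
\sgn w^+(t_0,\cdot)=\sgn w^-(t_0,\cdot)\quad\Hd^{n-1}\text{-a.e.\ on }\partial G_0\cap\Sigma_0 .
\end{equation}
Let $\phi^\pm$ be continuous on $\overline{Q^\pm}$, and suppose that $\partial_t\phi^\pm$ exists in $Q^\pm$ and extends continuously to $\overline{Q^\pm}$. Then the right derivative of $\int_{G(t)}\phi\,dx$ at $t_0$ exists and equals
\begin{equation}\label{eq:bdry}
\int_{G_0}\partial_t\phi\,dx+\int_{\partial^*G_0\setminus\Sigma_0}\phi\,v\cdot\nn\,dS
-\int_{\Sigma_0}\Big(\jump{\chi_0\phi}V_\Sigma+\jump{\chi_0}(\phi w)^{\rm down}\Big)dS ,
\end{equation}
with all integrands evaluated at $t_0$. The left derivative is given by the same expression with $(\phi w)^{\rm up}$ in place of $(\phi w)^{\rm down}$.

In particular, if $\Hd^{n-1}(\partial G_0\cap\Sigma_0)=0$, then \eqref{eq:sign} is void, the two-sided derivative exists, and \eqref{eq:BK} holds with $\partial^*G_0$ in place of $\partial G_0$.
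\end{theorem}

The last assertion contains \cite[Theorem~6.1]{BK}. Under the interfacial mass balance, \eqref{eq:sign} holds for every $G_0$. Case d) of Example~\ref{ex} shows that without \eqref{eq:sign} the derivative is not determined by the data at time $t_0$. Case c) shows that the two one-sided derivatives can differ.

\begin{proof}
Time reversal exchanges upstream and downstream, so it suffices to treat the right derivative. Let $t_0=0$ and $\chi(t)=\one_{G(t)}$. For small $t\ge0$, all $G(t)$ lie in a compact set $K\subset\Omega$, which we choose to contain a neighborhood of $\overline{G_0}$.

We use a comparison argument in the manner of Kruzhkov \cite{Kr}. Let $u:\R^n\to[0,1]$ be Lipschitz, and let $\psi\ge0$ be Lipschitz in $(t,x)$ with compact spatial support in $\Omega$. Note that $|a-u|=a(1-2u)+u$ for $a\in\{0,1\}$. Apply Proposition~\ref{prop:one} to $(1-2u)\psi$ and Remark~\ref{rem:GG} to $u\psi$, and add the results. This gives
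\begin{equation}\label{eq:K}
\begin{split}
\Big[\int_{\Omega^\pm(t)}\psi\,|\chi-u|\,dx\Big]_{t=0}^{t=s}
={}&\int_0^s\!\!\int_{\Omega^\pm(t)}\big(|\chi-u|\,\D\psi+(1-2\chi)\psi\,v\cdot\nabla u\big)\,dx\,dt\\
&\pm\int_0^s\!\!\int_{\Sigma(t)}\psi\,|\theta^\pm-u|\,w^\pm\,dS\,dt .
\end{split}
\end{equation}

\step{Step 1: an $L^1$ estimate.}
Take $\psi=1$ near $K$, and let $u$ be a mollification of $\chi_0$ supported in $K$. Then $\|\nabla u\|_{L^1}$ is at most the perimeter of $G_0$. Summing \eqref{eq:K} over both phases gives
\[
\|\chi(s)-u\|_{L^1}\le\|\chi_0-u\|_{L^1}+C\int_0^s\|\chi(t)-u\|_{L^1}\,dt+Cs .
\]
Let $u\to\chi_0$ and apply Gronwall's lemma. Since the interface moves with locally bounded speed, we obtain
\begin{equation}\label{eq:L1}
|G^\pm(s)\,\triangle\,G_0^\pm|\le Cs .
\end{equation}

\step{Step 2: the initial values of $\theta^\pm$.}
On $\Sigma_0$ put $\theta_0=\chi_0^-$ where $w^+,w^->0$, and $\theta_0=\chi_0^+$ elsewhere. Off $\partial G_0$ we have $\theta_0=\chi_0^+=\chi_0^-=\chi_0$.

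\smallskip
\emph{Claim.} For a.e.\ $x_0\in\Sigma_0$, with $z_0=(0,x_0)$, and for each sign with $w^\pm(z_0)\ne0$,
\[
\int_0^r\!\!\int_{\Sigma(t)\cap B_r(x_0)}|\theta^\pm-\theta_0(x_0)|\,dS\,dt=o(r^n)\quad\text{as }r\to0 .
\]

Suppose first that the phase flows towards the interface, say $w^-(z_0)>0$. By \eqref{eq:sign} we may assume $\theta_0(x_0)=\chi_0^-(x_0)$. Let $M\ge1$ bound $|v^\pm|$ near $z_0$, and use \eqref{eq:K} for the minus phase with
\[
u\equiv\chi_0^-(x_0),\qquad \psi=\Big(1-\frac{|x-x_0|+Mt}{r}\Big)_+,\qquad s=r/M .
\]
Since $\D\psi\le\psi\dv v\le C$, it follows from \eqref{eq:trace} that
\[
\int_0^s\!\!\int_{\Sigma(t)}\psi\,|\theta^--u|\,w^-\,dS\,dt
\le\int_{B_r(x_0)\cap\Omega_0^-}|\chi_0-u|\,dx+Cr^{n+1}=o(r^n).
\]
Near $z_0$, $w^-$ is bounded below by a positive constant. Moreover, $\psi\ge1/2$ where $t$ and $|x-x_0|$ are at most $r/(4M)$. This proves the claim in this case. The case $w^+(z_0)<0$ is symmetric.

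Suppose next that the phase flows away from the interface, say $w^+(z_0)>0$. Then $\theta^+=\one_\G$ near $z_0$. If $x_0\notin\partial G_0$, backward solutions from points $(t,x)$ near $z_0$ exist down to time $0$, and all of them end near $x_0$. Hence $\one_\G=\chi_0(x_0)$ at these points. If $x_0\in\partial G_0$, we may assume $w^-(z_0)>0$ by \eqref{eq:sign}. Lemma~\ref{lem:cross} then gives $\theta^+=\theta^-$ a.e.\ near $z_0$, and the first case applies. The case $w^-(z_0)<0$ is symmetric, and the claim is proved.

We deduce that, for $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:lim}
\frac1s\int_0^s\!\!\int_{\Sigma(t)}\theta^\pm\psi w^\pm\,dS\,dt\to\int_{\Sigma_0}\theta_0\psi w^\pm\,dS\quad\text{as }s\downarrow0 .
\end{equation}
By a partition of unity we may work in a chart. Write the two integrands, including the area element, as $F(t,x')$ and $F_0(x')$. Let $F_s(x')$ be the mean of $F$ over $(0,s)\times\{y':|y'-x'|<s\}$. By Fubini's theorem, the left-hand side of \eqref{eq:lim} equals $\int F_s\,dx'$. We have $F_s\to F_0$ almost everywhere, by the claim where $w^\pm\ne0$ and by the continuity of $w^\pm$ elsewhere. Dominated convergence gives \eqref{eq:lim}.

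\step{Step 3: smooth densities.}
Put $\mu_s^\pm=s^{-1}(\one_{G^\pm(s)}-\one_{G_0^\pm})$ and apply \eqref{eq:one} to $\psi\in C_c^\infty(\Omega)$ on $[0,s]$. In the volume term we replace $G^\pm(t)$ by $G_0^\pm$. By \eqref{eq:B} and \eqref{eq:L1}, this causes an error $O(s^2)$. For a.e.\ $t$ we then apply \eqref{eq:GG} to $\psi v^\pm(t,\cdot)$. The continuity of $v^\pm$, the limit \eqref{eq:lim} and the relation $v^\pm\cdot\nn_\Sigma=w^\pm+V_\Sigma$ give
\begin{equation}\label{eq:mu}
\int\psi\,\mu_s^\pm\,dx\to\int_{\partial^*G_0\cap\Omega_0^\pm}\psi\,v^\pm\cdot\nn\,dS
\pm\int_{\Sigma_0}\psi\,\big((\theta_0-\chi_0^\pm)w^\pm-\chi_0^\pm V_\Sigma\big)\,dS .
\end{equation}
By \eqref{eq:L1}, the functions $\mu_s^\pm$ are bounded in $L^1(K)$. Hence \eqref{eq:mu} holds for all continuous $\psi$.

\step{Step 4: continuous densities.}
Extend $\phi^\pm$ continuously to $Z$. The difference quotient of $\int_{G^\pm(t)}\phi\,dx$ equals
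\[
\int\phi^\pm(s,x)\,\mu_s^\pm(x)\,dx+\int_{G_0^\pm}\frac{\phi^\pm(s,x)-\phi^\pm(0,x)}{s}\,dx .
\]
By uniform continuity, the first integral converges to the right-hand side of \eqref{eq:mu} with $\psi=\phi^\pm(0,\cdot)$. In the second integral, the segment $[0,s]\times\{x\}$ lies in $Q^\pm$ if $\dist(x,\Sigma_0)>Cs$. At such points the integrand is uniformly bounded and tends to $\partial_t\phi^\pm(0,x)$. The remaining points form a set of volume $O(s)$, on which the integrand is $o(1/s)$. So the second integral tends to $\int_{G_0^\pm}\partial_t\phi\,dx$.

Finally, \eqref{eq:sign} and the definition of $\theta_0$ give $\jump{(\theta_0-\chi_0)\phi w}=-\jump{\chi_0}(\phi w)^{\rm down}$ a.e.\ on $\Sigma_0$. Summation over both phases yields \eqref{eq:bdry}.
\end{proof}

For $t_0\le t_1\le t$ we have $G(t)=\hat\Phi_{t_1}^t(G(t_1))$. Theorem~\ref{thm:bdry} therefore also gives the right derivative at every later time $t_1$ at which $G(t_1)$ satisfies its hypotheses. Appendix~\ref{app:per} shows that there may be no such time.

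\appendix
\section{Instantaneous loss of finite perimeter}\label{app:per}

Let $n\ge2$, $\Omega=\R^n$, $t_0=0$ and
\[
\Omega^\pm(t)=\{\pm(x_n-t)>0\},\qquad v^\pm(x)=\pm e_1+(1-x_1)e_n .
\]
Then $\dv v^\pm=0$ and $w^\pm=-x_1$, so mass is balanced with $\rho\equiv1$. In the frame of the interface, this is the example of \cite[Section~4]{BK} with the normal velocity reversed. Let $G_0$ be a smooth convex body which is symmetric under $x_n\mapsto-x_n$ and coincides with $\{x_1\le0\}$ near the origin. By symmetry, $\partial G_0$ is transversal to $\Sigma_0$. For $n=3$ these data satisfy the hypotheses of \cite[Theorem~6.1]{BK}. For $\phi=\phi(x)$, put $I_\phi(t)=\int_{G(t)}\phi\,dx$.

\begin{theorem}[Failure of the boundary form]
For every $t\ne0$ the following hold.
\begin{enumerate}
\item[(a)] $G(t)$ has infinite perimeter.
\item[(b)] The functional $\phi\mapsto I_\phi'(t)$ on $C_c^\infty(\R^n)$ is not given by a finite measure.
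\item[(c)] There is a bounded continuous $\phi$ for which $I_\phi$ has no finite right derivative at $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $E(t)=G(t)-te_n$ are the co-moving sets of $u=\sgn(x_n)e_1-x_1e_n$, with interface $\{x_n=0\}$. The quantity $a=(x_1^2+2|x_n|)^{1/2}$ is constant along every solution. This is a direct computation where $x_n\ne0$. At almost every time with $x_n=0$ we have $0=\dot x_n=-x_1$, so the derivative of $a^2$ vanishes there too.

Solutions with $a=0$ are at rest. Solutions with $a>0$ cross the interface transversally, and $x_1$ moves back and forth in $[-a,a]$ with unit speed, increasing while $x_n>0$. Thus $u$ generates a group of bijections, which preserve volume by Corollary~\ref{cor:mass}. Since $\partial G_0$ is smooth, it follows that
\begin{equation}\label{eq:E}
|E(t+s)\triangle E(t)|=|E(s)\triangle G_0|\le C|s|\quad\text{for }|s|\le1 .
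\end{equation}

Choose $a_0>0$ so small that $G_0$ coincides with $\{x_1\le0\}$ in the invariant region $\{a<a_0,\ |x_2|,\dots,|x_{n-1}|<a_0\}$. A point of this region with $x_n>0$ belongs to $E(t)$ if and only if
\[
\sin\Big(\frac\pi2\,\frac{x_1-t}{a}\Big)\le0 .
\]
Fix $x'$ with $0<|x_1|<\min\{a_0,|t|/2\}$. As $x_n$ increases from $0$, the value of $a$ runs through $(|x_1|,a_0)$. Hence $\one_{E(t)}(x',\cdot)$ has at least
\[
\frac{|t|}{4}\Big(\frac1{|x_1|}-\frac1{a_0}\Big)-1
\]
jumps. This bound is not integrable in $x_1$. By the slicing theorem for directional derivatives \cite[Theorem~3.103]{AFP}, $\partial_n\one_{E(t)}$ is not a finite measure. This proves (a).

Let $\phi\in C_c^\infty(\R^n)$. By Theorem~\ref{thm:main}, $I_\phi'(t)=\int_{G(t)}v\cdot\nabla\phi\,dx$. This holds for every $t$, because the right-hand side is continuous by \eqref{eq:E}. With $\tilde\phi=\phi(\cdot+te_n)$ we get
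\[
I_\phi'(t)=\int_{E(t)}u\cdot\nabla\tilde\phi\,dx+\int_{E(t)}\partial_n\tilde\phi\,dx .
\]
The first integral is the derivative of $s\mapsto\int_{E(s)}\tilde\phi\,dx$ at $s=t$. By \eqref{eq:E}, it is bounded by $C\|\phi\|_\infty$. The second integral admits no such bound, which proves (b).

If (c) failed, the functionals $\phi\mapsto k\,(I_\phi(t+1/k)-I_\phi(t))$, $k\in\mathbb N$, would be pointwise bounded on $C_0(\R^n)$. The Banach--Steinhaus theorem would give $|I_\phi'(t)|\le C\|\phi\|_\infty$, contradicting (b).
\end{proof}

\section{The critical Sobolev exponent}\label{app:crit}

The following construction is that of Kumar \cite{Ku}, who treats $p<n$ by spreading a Cantor set over a cube. To reach $p=n$ we add a logarithmic cut-off. No interface is needed.

\begin{proposition}[Failure for $p=n$]
Let $n\ge2$. There is a continuous, compactly supported, divergence-free field $v\in C(\R;W^{1,n}(\R^n))$ such that the attainable set of $G_0=\overline B_{1/2}(0)$, with $t_0=0$, satisfies $G(1)\supset[-1,1]^n$. Hence \eqref{eq:main} fails for $\phi\equiv1$.
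\end{proposition}

\begin{proof}
Put $R_1=1/(4\sqrt n)$, $r_k=R_k\exp(-2^k)$ and $R_{k+1}=r_k/(2\sqrt n)$. Then $R_k\le2^{-k}$ and $\sqrt n\sum_{j>k}R_j\le r_k$. Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. For $\xi\in\{-1,1\}^n$ define
\[
\zeta_k(x)=\beta\big(2^{-k}\log(R_k/|x|)\big),\qquad
W_{k,\xi}=\zeta_k\,\xi+\frac{(x\cdot\nabla\zeta_k)\,\xi-(\xi\cdot\nabla\zeta_k)\,x}{n-1}.
\]
This field is smooth and divergence-free. It equals $\xi$ for $|x|\le r_k$ and vanishes for $|x|\ge R_k$. Moreover, $|W_{k,\xi}|\le C$ and $|\nabla W_{k,\xi}|\le C2^{-k}/|x|$, so that
\[
\|\nabla W_{k,\xi}\|_{L^n}^n\le C\,2^{-kn}\log(R_k/r_k)=C\,2^{-k(n-1)} .
\]

Let $I_k=[1-\frac1k,1-\frac1{k+1}]$. Choose smooth functions $\ell_k$ which increase from $R_k$ to $2^{-k}$, with $\ell_k'$ supported in the interior of $I_k$ and $0\le\ell_k'\le Ck^22^{-k}$. For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ with letters in $\{-1,1\}^n$, put $c_\alpha(t)=\sum_{j\le k}\ell_j(t)\alpha_j$. Define $v=0$ for $t\notin[0,1)$, and
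\[
v(t,x)=\ell_k'(t)\sum_{\alpha=(\alpha_1,\dots,\alpha_k)}W_{k,\alpha_k}\big(x-c_\alpha(t)\big)\quad\text{for }t\in I_k .
\]
For $t\in I_k$ we have $\ell_j=2^{-j}$ if $j<k$, and $R_k\le\ell_k\le2^{-k}$. Considering the first letter in which two words differ, we see that the $2^{nk}$ centers are at least $2R_k$ apart. So the summands are nonzero on disjoint balls, and
\[
\|v(t)\|_\infty\le Ck^22^{-k},\qquad \|\nabla v(t)\|_{L^n}^n\le Ck^{2n}2^{-k(n-1)}\quad\text{for }t\in I_k .
\]
Both bounds tend to zero, so $v$ has the stated regularity.

For an infinite word $(\alpha_j)$, let $y(t)=\sum_j\ell_j(t)\alpha_j$. For $t\in I_k$, this point is within distance $r_k$ of $c_{(\alpha_1,\dots,\alpha_k)}(t)$. Hence $v(t,y)=\ell_k'\alpha_k=\dot y$, and $y$ is a Lipschitz solution on $[0,1]$. We have $|y(0)|\le2\sqrt n\,R_1=1/2$, and the points $y(1)=\sum_j2^{-j}\alpha_j$ fill $[-1,1]^n$. Thus $|G(1)|\ge2^n>|G_0|$, although $\dv v=0$.
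\end{proof}

\end{document}
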